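\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{Res}{Theorem}
\newtheorem{CorRes}{Corollary}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Per}{\mathcal P}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\title{The isoperimetric problem for large volumes in a complete manifold with nonnegative curvature and intermediate volume growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\sc abstract}. We consider the existence of isoperimetric regions of large volume in complete noncollapsed manifolds with nonnegative curvature. For nonnegative sectional curvature, existence was known at the two extremes of volume growth, linear and Euclidean. We decide the problem for all the growth exponents in between. If $\Ric\ge0$ and the volume of balls grows like $o(r^2/\log r)$, then isoperimetric regions exist for all large volumes. Unless the growth is linear, they are asymptotic to centered geodesic balls. If $\Sec\ge0$, growth $o(r^2)$ is enough for existence. On the other hand, for every $n\ge3$ and $\alpha\in[2,n)$ we construct a noncollapsed $n$-manifold with positive bounded sectional curvature and growth $r^\alpha$ that has no isoperimetric region of any volume.

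\bigskip
\centerline{{\bf AMS subject classification:} 49Q20, 53C21, 53A10, 53C23.}
\tableofcontents

\section{Introduction}

Balls solve the isoperimetric problem in Euclidean space, and on a compact manifold the direct method gives a solution for every volume. On a noncompact manifold a minimizing sequence may drift to infinity, and it is natural to ask whether nonnegative curvature prevents this. Ritor\'e \cite{Rit01} proved existence for all volumes on surfaces with nonnegative curvature. In dimension $n\ge3$, Antonelli and Glaudo \cite{AG} found positively curved manifolds without isoperimetric regions of small volume. Their examples do have isoperimetric regions of large volume. This paper deals with the problem of existence for large volumes.

Our starting point is the scheme used by Mu\~noz Flores and Nardulli \cite{MFN} for manifolds with several asymptotically Schwarzschild ends. A minimizing sequence splits into a part that stays in the manifold and a part that lives at infinity. Strict subadditivity allows only one of them to survive. A strict comparison between large centered balls and the sets at infinity then decides which one. In \cite{MFN} the geometry at infinity is Euclidean by hypothesis, and the comparison comes from the sign of the mass. Here we assume nothing about the geometry at infinity. The main step is to prove that, if the growth of the manifold is superlinear but slower than $r^2/\log r$, then the growth seen at infinity is at least quadratic. From quadratic growth on, we show that the comparison can go the other way at all volumes simultaneously.

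\subsection{Finite perimeter sets in Riemannian manifolds}

All manifolds $(M^n,g)$ are smooth, connected, complete, noncompact and without boundary. We write $d$ for the distance, $B_r(x)$ for geodesic balls, $|E|$ for the volume of $E$, and $\avg$ for mean values.

\begin{Def}
The \textbf{perimeter} of a measurable set $E$ in an open set $U$ is
\[
\Per(E,U)=\sup\Big\{\int_E\dv\xi:\ \xi\text{ a smooth vector field, }\operatorname{spt}\xi\Subset U,\ |\xi|\le1\Big\}.
\]
We put $\Per(E)=\Per(E,M)$.
\end{Def}

Sequences with bounded perimeter are precompact in $L^1_{loc}$, and the perimeter is lower semicontinuous for this convergence.

\subsection{Isoperimetric profile, volume growth and existence of isoperimetric regions}

\begin{Def}
The \textbf{isoperimetric profile} is $I_M(v)=\inf\{\Per(E):|E|=v\}$. A set of volume $v\in(0,\infty)$ that attains the infimum is an \textbf{isoperimetric region}.
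\end{Def}

\begin{Def}
$M$ is \textbf{noncollapsed} if $|B_1(x)|\ge v_0>0$ for all $x\in M$. Fix $o\in M$ and put $V(r)=|B_r(o)|$. We say that $M$ has \textbf{growth $r^\alpha$} if $V(r)/r^\alpha$ stays between two positive constants for $r\ge1$. The growth is \textbf{linear} if $\alpha=1$ and \textbf{Euclidean} if $\alpha=n$.
\end{Def}

If $\Ric\ge0$, the possible exponents lie in $[1,n]$. In this setting noncollapsing is necessary for existence, because otherwise $I_M\equiv0$, see \cite{ABFP}. For noncollapsed manifolds the closest earlier results are the following.
\begin{itemize}
\item If $\Sec\ge0$ and the growth is Euclidean, isoperimetric regions exist for all large volumes (Antonelli, Bru\`e, Fogagnolo and Pozzetta \cite{ABFP}). The examples of \cite{AG} are in this class.
\item If the growth is linear, isoperimetric regions exist for all large volumes. This is due to Antonelli and Pozzetta \cite{AP} for $\Sec\ge0$ and to Zhu \cite{Zhu} for $\Ric\ge0$.
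\item If $\Ric\ge0$ and $M$ is $C^0$-locally asymptotic to $\R^n$, isoperimetric regions exist for all volumes (Mondino and Nardulli \cite{MN}).
\end{itemize}
To our knowledge, without hypotheses at infinity the problem was open for every $\alpha\in(1,n)$ and $n\ge3$, even when $\Sec>0$.

\subsection{Main Results}

\begin{Res}\label{T1}
Let $M^n$ be noncollapsed with $\Ric\ge0$, and assume that
\[
V(r)=o\big(r^2/\log r\big)\qquad\text{as }r\to\infty .
\]
Then there is $v_*>0$ such that $M$ contains an isoperimetric region of every volume $v\ge v_*$. If the growth is not linear, then for every $\varepsilon>0$ and all sufficiently large $r$, each isoperimetric region $E$ of volume $V(r)$ has connected boundary and satisfies
\[
B_{(1-\varepsilon)r}(o)\subset E\subset B_{(1+\varepsilon)r}(o).
\]
\end{Res}

\begin{Rem}
The case of linear growth is the theorem of \cite{Zhu}, which we quote. In the other cases our proof also shows that every pointed limit of $M$ at infinity splits off a line, see Remark \ref{R:split}. For linear growth this is again due to \cite{Zhu}.
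\end{Rem}

With sectional curvature the logarithm can be dropped.

\begin{CorRes}\label{C1}
If $M$ is noncollapsed, $\Sec\ge0$ and $V(r)=o(r^2)$, then $M$ contains isoperimetric regions of all large volumes.
\end{CorRes}

The next theorem shows that the exponent $2$ cannot be improved in either statement.

\begin{Res}\label{T2}
For every $n\ge3$ and $\alpha\in[2,n)$ there is a smooth complete convex hypersurface $M^n\subset\R^{n+1}$ which is noncollapsed, has positive and bounded sectional curvature, has growth $r^\alpha$, and contains no isoperimetric region of any volume.
\end{Res}

Together with \cite{ABFP}, these results give the complete list of exponents for which existence holds.

\begin{CorRes}\label{C2}
Let $n\ge3$ and $\alpha\in[1,n]$. The following are equivalent.
\begin{enumerate}
\item Every noncollapsed $n$-manifold with $\Sec\ge0$ and growth $r^\alpha$ has isoperimetric regions of all large volumes.
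\item $\alpha<2$ or $\alpha=n$.
\end{enumerate}
\end{CorRes}

\subsection{Acknowledgements}

Several ideas are borrowed. The splitting of minimizing sequences used in \cite{MFN} comes from Ritor\'e and Rosales \cite{RR} and from Nardulli \cite{Nar}. Lemma \ref{L:CSC} is a local form of an inequality of Coulhon and Saloff-Coste \cite{CSC}, and Lemma \ref{L:diam} is a classical truncation argument. The proof of Lemma \ref{L:wedge} adapts the transport proof of Serre's inequality for positive tensors \cite{Serre}. Following a harmonic splitting function through the scales is a standard device of the theory of Cheeger, Colding and Naber. Lemma \ref{L:ray} is related to Sormani's sublinear diameter estimate for linear growth \cite{Sor}. The idea of a curved edge along which the geometry keeps improving is due to Antonelli and Glaudo \cite{AG}.

\section{Proof of Theorems \ref{T1} and \ref{T2}}

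\subsection{Definitions and notations}

Until the end of Section \ref{S:exist}, $M$ is noncollapsed with $\Ric\ge0$, and $I=I_M$. The letters $c,C$ denote positive constants depending only on $n$ and $v_0$. We use freely the Bishop--Gromov inequality and its consequence $\Per(B_r(x))\le n|B_r(x)|/r$. We also use the Calabi--Yau inequality $|B_R(x)|\ge c(R/r)|B_r(x)|$ for $R\ge r$. It shows that either the growth is linear or $V(r)/r\to\infty$.

For $B_r=B_r(x)$, Buser's inequality \cite{Bus} and the segment inequality \cite{CC} read
\begin{gather}
\avg_{B_r}\big|f-\avg_{B_r}f\big|\le Cr\avg_{B_r}|\nabla f|,\label{E:buser}\\
\avg_{(y,z)\in B_r\times B_r}\int_{[y,z]}F\le Cr\avg_{B_{2r}}F\qquad(F\ge0).\label{E:segment}
\end{gather}
Here $[y,z]$ is the minimizing geodesic, which is unique for almost all pairs.

\begin{Def}
A \textbf{$\delta$-splitting function at $(x,r)$} is a harmonic function $u$ on $B_{8r}(x)$ such that $|\nabla u|\le C_0$ and
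\[
\avg_{B_{4r}(x)}\Big(\big(|\nabla u|-1\big)^2+r^2|\nabla^2u|^2\Big)\le\delta^2 .
\]
The constant $C_0=C_0(n)$ is the one provided by the next theorem.
\end{Def}

\begin{Thm}[Cheeger and Colding {\cite[Section 6]{CC}}]\label{T:CC}
For every $\delta>0$ there is $\eta=\eta(n,\delta)\in(0,\frac14)$ with the following property. Suppose that $d(x,q_\pm)\ge r/\eta$ and
\[
d(x,q_-)+d(x,q_+)-d(q_-,q_+)\le\eta r .
\]
Then there is a $\delta$-splitting function $u$ at $(x,r)$ with $|u-d(q_-,\cdot)|\le\delta r$ on $B_{4r}(x)$.
\end{Thm}

\begin{Thm}[Concavity \cite{APPS}]\label{T:conc}
If $M$ is noncollapsed and $\Ric\ge0$, then $I^{n/(n-1)}$ is concave on $(0,\infty)$.
\end{Thm}

Consequently $I$ is continuous, concave and nondecreasing, and $I^{n/(n-1)}$ is subadditive. This gives strict subadditivity in the form
\begin{equation}\label{E:sub}
I(v_1)+I(v_2)-I(v_1+v_2)\ge\big(2-2^{\frac{n-1}n}\big)I(v_1)\qquad(0\le v_1\le v_2).
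\end{equation}

\begin{Thm}[Generalized existence \cite{Nar}]\label{T:gen}
Assume in addition that along every diverging sequence of base points, $M$ subconverges smoothly to a pointed limit manifold. Then for each $v>0$ there are finitely many isoperimetric regions, each in $M$ or in a limit manifold, whose volumes add up to $v$ and whose perimeters add up to $I(v)$.
\end{Thm}

\begin{Lem}\label{L:CSC}
If $|B_r(x)|\ge2|E|$ for all $x\in E$, then $\Per(E)\ge c(n)|E|/r$. In particular $I(v)\ge cv^{(n-1)/n}$ for $v\le1$, and $I>0$ on $(0,\infty)$.
\end{Lem}

\begin{proof}
The balls $B$ of radius $r$ centered on a maximal $r$-separated subset of $E$ cover $E$ with bounded overlap. By \eqref{E:buser}, $|E\cap B|\le Cr\Per(E,B)$ for each of them. Summing gives the first claim. For the second take $r=Cv^{1/n}$.
\end{proof}

\begin{Lem}\label{L:diam}
Up to a null set, an isoperimetric region $E$ of volume $v$ satisfies $\diam E\le C(n)\int_0^vdw/I(w)<\infty$.
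\end{Lem}

\begin{proof}
Let $x$ be in the support of $\chi_E$ and put $w(t)=|E\cap B_t(x)|>0$. For almost every $t$,
\[
\Per(E\cap B_t(x))+\Per(E\setminus B_t(x))=I(v)+2w'(t).
\]
By \eqref{E:sub}, $w'\ge c(n)I(w)$ as long as $w\le v/2$. So $w(t)>v/2$ for $t=C(n)\int_0^vdw/I(w)$. Any two such balls intersect.
\end{proof}

We represent isoperimetric regions by open sets and recall three classical facts, see \cite{RitBook}.
\begin{enumerate}
\item[(R1)] Outside a closed set of dimension at most $n-8$, the boundary $\partial E$ is smooth and has constant mean curvature $H$.
\item[(R2)] A point of $\partial E$ nearest to a point of $M\setminus\partial E$ is regular. Up to the cut locus, the Jacobian of the normal exponential map at signed outward distance $t$ is at most $(1+\frac{Ht}{n-1})_+^{n-1}$ (Heintze--Karcher).
\item[(R3)] If $H\ne0$, then $\partial E$ is connected. This follows from $\Ric\ge0$ and the stability inequality with a locally constant test function.
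\end{enumerate}

\subsection{The volume of balls near infinity}

We put
\[
\theta(x,r)=|B_r(x)|/r^2 .
\]
The first lemma says that a ball with small $\theta$ is essentially one-dimensional.

\begin{Lem}\label{L:wedge}
Let $r\ge1$. Let $f_1,f_2$ be locally Lipschitz on $B_{2r}(x)$, with $|\nabla f_i|\le\Lambda$ and $\Delta f_i\le\Lambda/r$ in the sense of distributions. Then
\[
\avg_{B_r(x)}|\nabla f_1\wedge\nabla f_2|\le C\Lambda^2\theta(x,r)^{1/2}.
\]
\end{Lem}

\begin{proof}
Take a Lipschitz cutoff $0\le\chi\le1$, equal to $1$ on $B_r(x)$ and to $0$ outside $B_{3r/2}(x)$, with $|\nabla\chi|\le2/r$. The distribution $\dv(\chi\nabla f_i)$ has compact support in $B_{2r}(x)$, has total integral zero, and is bounded above by $3\Lambda/r$. It is therefore a measure of total variation at most $C\Lambda|B_r(x)|/r$.

By noncollapsing, $\operatorname{spt}\chi$ is covered by at most $C|B_r(x)|$ balls of radius $1/4$ centered on it. So its image $K$ under $F=(f_1,f_2)$ lies in a bounded open set $U\subset\R^2$ of area at most $C\Lambda^2|B_r(x)|$.

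Transport $U$ optimally onto the centered disc of the same area. By \cite{Bre,McC} there is a convex function $\Phi$ on $\R^2$ whose gradient takes values in that disc and whose pointwise Hessian has determinant $1$ almost everywhere in $U$. The function $\det^{1/2}$ is concave and monotone on nonnegative matrices. Hence mollification yields a smooth convex $\Phi$ with
\[
\det D^2\Phi\ge1\ \text{ on }K,\qquad|\nabla\Phi|\le C\Lambda|B_r(x)|^{1/2}.
\]
By the arithmetic-geometric mean inequality, almost everywhere on $\operatorname{spt}\chi$,
\[
2|\nabla f_1\wedge\nabla f_2|\le\sum_{i,j}\partial_{ij}\Phi(F)\langle\nabla f_i,\nabla f_j\rangle=\sum_i\big\langle\nabla(\partial_i\Phi\circ F),\nabla f_i\big\rangle .
\]
Multiplying by $\chi$ and integrating by parts, we obtain
\[
\int_{B_r(x)}|\nabla f_1\wedge\nabla f_2|\le C\Lambda^2|B_r(x)|^{3/2}/r .\qedhere
\]
\end{proof}

Let $r\ge1$ and let $u$ be harmonic on $B_{4r}(x)$ with $|\nabla u|\le C_0$. Put
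\[
\mathfrak e(r)=r\avg_{B_{4r}(x)}|\nabla^2u| .
\]
For $y\in B_{2r}(x)$ write $d_y=d(y,\cdot)$ and
\[
T_y=u-u(y)-d_y\langle\nabla u,\nabla d_y\rangle .
\]
Taylor's formula gives $|T_y(z)|\le d(y,z)\int_{[y,z]}|\nabla^2u|$. So \eqref{E:segment} implies
\begin{equation}\label{E:T}
\avg_{(y,z)\in B_{2r}(x)^2}|T_y(z)|\le Cr\,\mathfrak e(r).
\end{equation}
Since $\Delta d_y^2\le2n$, Lemma \ref{L:wedge} applies at radius $2r$ to $u$ and $d_y^2/(2r)$. It gives, for every $y\in B_{2r}(x)$,
\begin{equation}\label{E:W}
\avg_{B_{2r}(x)}d_y|\nabla u\wedge\nabla d_y|\le Cr\,\theta(x,r)^{1/2}.
\end{equation}
These two estimates show that the energy of $u$ per unit length is almost independent of the scale.

\begin{Lem}\label{L:mono}
In this situation let $m_y(s)=s^{-1}\int(1-d_y/s)_+|\nabla u|^2$. Then
\[
|m_x(r/2)-m_x(r)|\le C\frac{|B_r(x)|}r\Big(\theta(x,r)^{1/2}+\mathfrak e(r)^{\frac1{n+1}}\Big).
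\]
\end{Lem}

\begin{proof}
We may assume $\mathfrak e(r)\le1$, since otherwise the bound is trivial. Let $\tau\in(0,1]$. By \eqref{E:T} and doubling there is $y\in B_{\tau r}(x)$ with
\[
\avg_{B_{2r}(x)}|T_y|\le C\tau^{-n}r\,\mathfrak e(r).
\]
For $s\in\{r/2,r\}$ we have $|m_y(s)-m_x(s)|\le C\tau|B_r(x)|/r$.

Let $\varphi(t)=\int_{r/2}^r(1-t/s)_+s^{-2}\,ds$. Then $\varphi=0$ for $t\ge r$, $|\varphi'|\le2r^{-2}$, and
\[
\varphi(t)+t\varphi'(t)=\frac2r\Big(1-\frac{2t}r\Big)_+-\frac1r\Big(1-\frac tr\Big)_+ .
\]
Testing $\Delta u=0$ with $\varphi(d_y)(u-u(y))$, we get
\begin{align*}
m_y(r/2)-m_y(r)&=\int\varphi'(d_y)\Big(d_y|\nabla u|^2-(u-u(y))\langle\nabla u,\nabla d_y\rangle\Big)\\
&=\int\varphi'(d_y)\Big(d_y|\nabla u\wedge\nabla d_y|^2-T_y\langle\nabla u,\nabla d_y\rangle\Big).
\end{align*}
With \eqref{E:W} this yields
\[
|m_x(r/2)-m_x(r)|\le C\frac{|B_r(x)|}r\big(\theta(x,r)^{1/2}+\tau^{-n}\mathfrak e(r)+\tau\big).
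\]
Take the infimum over $\tau$.
\end{proof}

We now pass from a large scale down to scale one. Lower volume bounds keep $|\nabla u|$ close to $1$. In turn, as long as $|\nabla u|$ is close to $1$, Lemma \ref{L:mono} forces a small $\theta$ to almost double when the radius is halved.

\begin{Prop}\label{P:down}
There are $\delta_0,\varepsilon_0>0$, depending only on $n$ and $v_0$, with the following property. Let $R\ge2$, let $u$ be a $\delta$-splitting function at $(x,R)$ with $\delta\le\delta_0$, and assume that $\theta(x,R)(1+\log_2R)\le\varepsilon_0$. Then for $1\le r\le R$,
\[
|B_r(x)|\ge c\min\Big\{r^2,\ r\frac{|B_R(x)|}R\Big\},\qquad\avg_{B_r(x)}\big||\nabla u|-1\big|\le C\delta\le\frac12 .
\]
\end{Prop}

\begin{proof}
For $0\le j\le N=\lfloor\log_2R\rfloor$ put
\[
r_j=2^{-j}R,\quad B^j=B_{r_j}(x),\quad\theta_j=\theta(x,r_j),\quad g_j=\avg_{B^j}|\nabla u|,\quad q_j=\frac{m_x(r_j)}{r_j}.
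\]
By hypothesis $|g_0-1|\le C\delta$ and $\int_{B_{4R}(x)}|\nabla^2u|^2\le C\delta^2\theta_0$. Hence
\begin{equation}\label{E:ej}
\mathfrak e(r_j)\le C\delta(\theta_0/\theta_j)^{1/2}.
\end{equation}
By doubling, $\theta_{j+1}\ge2^{2-n}\theta_j$, and there is $C_1=C_1(n)\ge1$ such that
\begin{equation}\label{E:q}
q_j\le C_1\theta_j\ \text{ always},\qquad q_j\ge\theta_j/C_1\ \text{ if }g_{j+1}\ge\tfrac12 .
\end{equation}
Let $c_1=2^{-n}C_1^{-2}$. We prove by induction that
\begin{equation}\label{E:ind}
\theta_j\ge c_1\min\{2^j\theta_0,\varepsilon_0\}.
\end{equation}
This holds for $j=0$. Assume it for all $j\le k$, where $k<N$. Then
\begin{equation}\label{E:log}
\sum_{j\le k}\frac{\theta_0}{\theta_j}\le\frac1{c_1}\Big(2+\frac{(N+1)\theta_0}{\varepsilon_0}\Big)\le\frac3{c_1}.
\end{equation}
The function $G=\sum_{j\le k}r_j|B^j|^{-1}\chi_{B^j}$ satisfies
\[
\int G^2\le2\sum_{i\le j\le k}\frac{r_ir_j}{|B^i|}\le4\sum_{i\le k}\frac1{\theta_i}.
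\]
By \eqref{E:buser}, the Cauchy--Schwarz inequality and \eqref{E:log},
\begin{equation}\label{E:g}
\sum_{j\le k}|g_{j+1}-g_j|\le C\int G|\nabla^2u|\le C\delta .
\end{equation}
So, if $\delta_0$ is small, both inequalities in \eqref{E:q} hold for all $j\le k$.

If $\theta_k>\varepsilon_0$, then \eqref{E:ind} holds for $k+1$ by doubling. Otherwise let $i$ be the least index such that $\theta_j\le\varepsilon_0$ for all $i\le j\le k$. Either $i=0$ or $\theta_i\ge2^{2-n}\varepsilon_0$. For $i\le j\le k$, Lemma \ref{L:mono} gives
\[
q_{j+1}\ge2(1-e_j)q_j,\qquad e_j=C\Big(\theta_j^{1/2}+\mathfrak e(r_j)^{\frac1{n+1}}\Big).
\]
By \eqref{E:ej} and \eqref{E:log}, $e_j\le1/4$ if $\delta_0$ and $\varepsilon_0$ are small. Thus $q_{j+1}\ge\frac32q_j$, and \eqref{E:q} yields
\[
c\,(3/2)^{j-i}\theta_0\le\theta_j\le C(2/3)^{k-j}\varepsilon_0\qquad(i\le j\le k).
\]
Inserting these bounds in \eqref{E:ej} and in the definition of $e_j$, we find
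\[
\sum_{j=i}^ke_j\le C\Big(\varepsilon_0^{1/2}+\delta_0^{\frac1{n+1}}\Big)\le\frac12
\]
for a final choice of $\delta_0$ and $\varepsilon_0$. Hence $q_{k+1}\ge2^{k-i}q_i$, and so $\theta_{k+1}\ge C_1^{-2}2^{k-i}\theta_i$. In both cases for $i$ this proves \eqref{E:ind} for $k+1$.

The volume bound follows from \eqref{E:ind}. The gradient bound follows from \eqref{E:buser}, \eqref{E:ej}, \eqref{E:ind}, \eqref{E:g} and doubling.
\end{proof}

To apply the proposition at every far point, we need to know that such a point is close to a long segment. Fix a ray $\gamma$ starting at $o$.

\begin{Lem}\label{L:ray}
If $V(r)=o(r^2)$ and $V(r)/r\to\infty$, then $d(z,\gamma)=o(d(o,z))$ as $z\to\infty$.
\end{Lem}

\begin{proof}
Fix a small $\delta$ and any positive $\eta'\le\eta(n,\delta)$. Let $x=\gamma(t)$ and $r=\eta't$. Then $\theta(x,r)\le V(2t)/r^2\to0$ as $t\to\infty$. Let $u$ be given by Theorem \ref{T:CC} with $q_-=o$ and $q_+=\gamma(2t)$. For almost all $(y,z)$,
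\[
\big||u(z)-u(y)|-d(y,z)\big|\le\Big(|T_y|+d_y\big||\nabla u|-1\big|+d_y|\nabla u\wedge\nabla d_y|\Big)(z).
\]
By \eqref{E:T} and \eqref{E:W}, the mean of the left side over $B_{2r}(x)^2$ is at most $Cr(\delta+\theta(x,r)^{1/2})$. The left side is $C$-Lipschitz. So by doubling it is at most $r/4$ everywhere on $\overline B_r(x)^2$, if $\delta$ is small and $t\ge t_*$.

Given $z\in\overline B_r(x)$, take $y=\gamma(d(o,z))\in\overline B_r(x)$. Then $|u(z)-u(y)|\le2\delta r$, and hence $d(z,\gamma)\le r/2$.

Now let $z\in M$ be arbitrary, and let $\gamma(t)$ be a nearest point to $z$. Note that $t\le2d(o,z)$. If $t\ge t_*$, then $d(z,\gamma)<\eta't$. Otherwise the segment from $\gamma(t)$ to $z$ would contain a point of $\overline B_r(\gamma(t))$ at distance $r=\eta't$ from $\gamma$. If $t<t_*$, then $d(z,\gamma)\ge d(o,z)-t_*$. So outside $B_{2t_*}(o)$ the continuous function $d(\cdot,\gamma)/d(o,\cdot)$ omits the interval $(2\eta',\frac12)$.

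Suppose this function is at least $\frac12$ along a sequence $z_j\to\infty$. Then the segments from $z_j$ to $\gamma(j)$ meet $B_{2t_*}(o)$, and they subconverge to a line. By the Cheeger--Gromoll theorem, $M=\R\times M'$. If $M'$ is compact, the growth is linear. If it is not, then $V(r)\ge c'r^2$ for $r\ge1$ and some $c'>0$, by the Calabi--Yau inequality. Both cases are excluded. As $\eta'$ is arbitrarily small, the lemma follows.
\end{proof}

\subsection{Existence and shape of large isoperimetric regions}\label{S:exist}

\begin{proof}[Proof of Theorem \ref{T1}]
By \cite{Zhu} we may assume that $V(r)/r\to\infty$.

\emph{Step 1: quadratic growth at infinity.} Let $\eta=\eta(n,\delta_0)$, and for $x\in M$ put $R=\eta\,d(o,x)$. With $q_-=o$ and $q_+=\gamma(3d(o,x))$, Lemma \ref{L:ray} gives
\[
d(x,q_-)+d(x,q_+)-d(q_-,q_+)\le2d(x,\gamma)=o(R)\qquad\text{as }x\to\infty .
\]
So for all far $x$ there is a $\delta_0$-splitting function $u_x$ at $(x,R)$. Moreover
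\[
(\eta/2)^nV(d(o,x))\le|B_R(x)|\le V(2d(o,x)).
\]
Hence $\theta(x,R)\log R\to0$ and $|B_R(x)|/R\to\infty$. Proposition \ref{P:down} applies and gives
\begin{equation}\label{E:quad}
\liminf_{x\to\infty}|B_r(x)|\ge cr^2\qquad\text{for every }r\ge1 .
\end{equation}

\emph{Step 2: existence.} Let $v=V(r)\ge1$ and let $E_j$ be a minimizing sequence of volume $v$. We may assume that $E_j\to E$ in $L^1_{loc}$. Put $v_1=|E|$. By the coarea formula, after passing to a subsequence, there are $t_j\to\infty$ such that $E_j'=E_j\cap B_{t_j}(o)$ and $E_j''=E_j\setminus B_{t_j}(o)$ satisfy
\[
|E_j'|\to v_1,\qquad\Per(E_j')+\Per(E_j'')\to I(v).
\]
Thus $I(v)\ge I(v_1)+I(v-v_1)$, and \eqref{E:sub} forces $v_1=0$ or $v_1=v$.

Suppose $v_1=0$. By \eqref{E:quad}, for large $j$ Lemma \ref{L:CSC} applies to $E_j''$ with radius $Cv^{1/2}$. So $I(v)\ge cv^{1/2}$. On the other hand, the centered ball gives
\[
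I(v)\le nV(r)/r=n\,\theta(o,r)^{1/2}v^{1/2}.
\]
For large $v$ these inequalities are incompatible. Therefore $v_1=v$, and $E$ is an isoperimetric region by lower semicontinuity.

\emph{Step 3: the boundary is small.} Let $E$ be any isoperimetric region of volume $v=V(r)$, with $r\to\infty$. It is bounded by Lemma \ref{L:diam}. Put $\Sigma=\partial E$ and $P=\Per(E)$, so that $P\le nv/r=o(r)$.

If $H\le0$, then (R2) bounds the volume of the $t$-neighborhood of $E$ by $v+Pt$, and the growth is linear. So $H>0$, and $\Sigma$ is connected by (R3).

Let $x\in E$ maximize the distance to $\Sigma$, and call this distance $\ell$. Applied inside $E$, (R2) gives $v\le P\ell$ and $v\le P/H$. Hence $\ell\ge r/n$ and $H\le n/r\le1$.

For $z\in\Sigma$, every point of $B_1(z)$ has its nearest points on $\Sigma$ inside $B_2(z)$. So (R2) also gives $v_0\le|B_1(z)|\le C\Per(E,B_2(z))$. As $\Sigma$ is connected, it follows that
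\[
D:=\diam\Sigma\le CP=o(\ell).
\]
In particular $E\subset B_{3\ell}(x)$.

\emph{Step 4: position.} Suppose that $\eta\,d(o,x)\ge3\ell$. Then $u_x$ is harmonic on $B_{24\ell}(x)$ and oscillates by at most $C_0D$ on $\Sigma$. By the maximum principle the same is true on $E\supset B_\ell(x)$. The Cheng--Yau gradient estimate gives $|\nabla u_x|\le CD/\ell=o(1)$ on $B_1(x)$. This contradicts Proposition \ref{P:down}.

So $d(o,x)\le3\ell/\eta$, and $d(x,\gamma)=o(\ell)$ by Lemma \ref{L:ray}. Hence some point $\gamma(t_1)$ lies in $E$ at distance at least $\ell/2$ from $\Sigma$. Let $t_2\ge t_1+\ell/2$ be the last time at which $\gamma$ meets $\Sigma$. Then $|d(o,\cdot)-t_2|\le D$ on $\Sigma$. The connected set $B_{t_2-D}(o)$ contains $\gamma(t_1)$ and misses $\Sigma$, so it lies in $E$.

Fix $\varepsilon>0$. If $r$ is large and $d(o,z)\ge(1+\varepsilon)t_2$, then by Lemma \ref{L:ray} a shortest segment from $z$ to $\gamma$ stays outside $\overline B_{t_2+D}(o)$. Following this segment and then $\gamma$, we go from $z$ to infinity without meeting $\Sigma$. So $z\notin E$. We have shown that
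\[
B_{t_2-D}(o)\subset E\subset B_{(1+\varepsilon)t_2}(o),\qquad D=o(t_2).
\]
Comparing volumes gives $t_2-D\le r\le(1+\varepsilon)t_2$. Since $\varepsilon$ is arbitrary, the theorem follows.
\end{proof}

\begin{Rem}\label{R:split}
Along any sequence $x_j\to\infty$, Step 1 works with $\delta_j\to0$ in place of $\delta_0$, if $\delta_j$ decreases slowly enough. On each ball $B_r(x_j)$ of fixed radius, $|\nabla u_{x_j}|-1$ and $\nabla^2u_{x_j}$ then tend to zero in $L^2$. By \cite{CC}, every pointed Gromov--Hausdorff limit of $(M,x_j)$ splits off a line.
\end{Rem}

\begin{proof}[Proof of Corollary \ref{C1}]
By \cite{AP}, for a noncollapsed manifold with $\Sec\ge0$ the profile is bounded if and only if the growth is linear, and in that case existence for large volumes holds. So assume that $I$ is unbounded. Step 2 used only \eqref{E:quad} and $V(r)=o(r^2)$, so it suffices to prove \eqref{E:quad}.

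Let $x_j\to\infty$. By a standard consequence of Toponogov's theorem (see \cite{ABFP,AP}), a subsequence of $(M,x_j)$ converges to a product $\R\times M'$. If $M'$ were compact, then for each $r\ge1$ and large $j$ we would have $cr\le|B_r(x_j)|\le C'r$, with $C'$ independent of $r$. These balls have perimeter at most $nC'$, so $I$ would be bounded.

Hence $M'$ contains a ray, and the limit contains a flat half-plane. For large $j$, the ball $B_r(x_j)$ then contains at least $cr^2$ disjoint balls of radius $1/4$. This proves \eqref{E:quad}.
\end{proof}

\subsection{The model at infinity and the construction of the examples}

We turn to Theorem \ref{T2}. From now on $n\ge3$, and $c,C$ depend only on $n$ and $\alpha$. We write $A\asymp B$ if $cB\le A\le CB$. Put
\[
\omega=|\Sp^{n-2}|,\qquad\rho(v)=\max\{v^{1/n},v^{1/2}\},\qquad\mu(v)=\min\{v^{2/n},1\}.
\]
For a manifold $W$, we denote by $\lambda W$ the same manifold with distances multiplied by $\lambda$.

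Let $f(D)=\sqrt{D/(1+D)}$ and
\[
Y=\{(D,z)\in[0,\infty)\times\R^{n-1}:|z|=f(D)\}.
\]
This is the graph of the strictly convex function $|z|^2/(1-|z|^2)$ over the unit ball. In terms of the distance $s$ from the tip, its metric is $ds^2+w(s)^2g_{\Sp^{n-2}}$, with $1-C/s\le w\le1$. Our models are
\[
X=\R\times Y,\qquad Z=\R^2\times\Sp^{n-2}.
\]
Both have $\Sec\ge0$, positive injectivity radius, and curvature bounded with all its derivatives. Both satisfy
\begin{equation}\label{E:balls}
|B_r(x)|\ge c\min\{r^n,r^2\}\qquad\text{for all }x\text{ and }r .
\end{equation}
The limit manifolds of $X$ are $X$ and $Z$. Transplanting bounded sets shows that the profile of a manifold is at most that of any smooth pointed limit. In particular $I_X\le I_Z$.

On any manifold with $\Ric\ge0$ that satisfies \eqref{E:balls}, Lemmas \ref{L:CSC} and \ref{L:diam} give
\begin{equation}\label{E:diam}
I(v)\ge c\,v/\rho(v),\qquad\diam E\le C_2\,\rho(|E|)
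\end{equation}
for all $v$ and all isoperimetric regions $E$. The constants depend only on $n$ and on the constant in \eqref{E:balls}.

\begin{Lem}\label{L:model}
The profile of $X$ satisfies
\begin{align}
I_X(v)^2&\le2\pi\omega v\,(1+Cv^{-1/4})&&(v\ge1),\label{E:upper}\\
I_{\lambda X}(v)&\ge\big(1+c\,\mu(v)\min\{\lambda-1,1\}\big)I_X(v)&&(v>0,\ \lambda\ge1).\label{E:gain}
\end{align}
\end{Lem}

\begin{proof}
Let $\sigma$ be the coordinate on $\R$. For $r\ge1$, the set $\{\sigma^2+s^2<r^2\}$ has perimeter at most $\pi\omega r$ and volume at least $\pi\omega r^2/2-Cr^{3/2}$. This gives \eqref{E:upper}.

Let $J(v)=I_X(v)^{n/(n-1)}/v$, and let $J_0$ be the corresponding constant of $\R^n$. By Theorem \ref{T:conc}, $J$ is nonincreasing. For small $v$,
\begin{equation}\label{E:small}
J_0(1-Cv^{2/n})\le J(v)\le J_0(1-cv^{2/n}).
\end{equation}
The upper bound is given by geodesic balls at a point of positive scalar curvature. For the lower bound we apply Theorem \ref{T:gen}. Each piece has diameter at most $Cv^{1/n}$ by \eqref{E:diam}. So it lies in a normal chart that is $(1+Cv^{2/n})$-bilipschitz. We apply the Euclidean isoperimetric inequality to each piece and sum.

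For $v\ge1$, \eqref{E:diam} and \eqref{E:upper} give $J(v)\asymp v^{-(n-2)/(2n-2)}$. So there is $T_1>1$ such that $J(v/T_1)\ge2J(v)$ for $v\ge T_1$. By monotonicity, the upper bound in \eqref{E:small} extends to $v\le T_1$ with a smaller $c$. Consequently, for a large fixed $T_0\ge T_1$,
\[
J(v/T_0)\ge(1+c\mu(v))J(v)\qquad\text{for all }v>0 .
\]
The function $T\mapsto J(v/T)=\frac Tv I_X(v/T)^{n/(n-1)}$ is concave and nondecreasing. Hence
\[
J(v/T)\ge\big(1+c\mu(v)\min\{T-1,1\}\big)J(v)\qquad\text{for all }T\ge1 .
\]
Since $I_{\lambda X}(v)^{n/(n-1)}=vJ(v/\lambda^n)$, this proves \eqref{E:gain}.
\end{proof}

Our manifold will have the form
\[
M=\{(p,z)\in\overline\Omega\times\R^{n-1}:|z|=h(p)\},
\]
where $\Omega\subset\R^2$ is convex and $h$ is concave and vanishes on $\partial\Omega$. Near the \textbf{edge} $\partial\Omega\times\{0\}$ it will resemble $\lambda X$, with $\lambda$ decreasing logarithmically to $1$. Far from the edge it will be much thicker. Set
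\[
\beta=\frac{\alpha-2}{n-2}\in[0,1),\qquad\epsilon=\frac{1-\beta}{10}.
\]
The construction depends on a large parameter $L$. The constants $c,C$ do not depend on $L$.

\medskip\noindent\emph{The domain.} Let $k$ be the even function with $k(0)=1$ and $k''(s)=(1+s^2)^{-(1+\epsilon)/2}$. Then $k'$ is bounded and $k(s)\asymp1+|s|$. Put
\[
\Omega=\{(p_1,p_2):p_2>Lk(p_1/L)\}.
\]
Its recession cone $\mathcal K$ is a sector around $e_2=(0,1)$ that does not depend on $L$. For $p\in\overline\Omega$ write $y=p_2\ge L$ and $\zeta=\operatorname{dist}(p,\partial\Omega)$.

Let $\Gamma(\sigma)$ parametrize $\partial\Omega$ by arclength, with inner normal $\nu$, curvature $\kappa$ and height $t=\Gamma_2$. Then
\[
\kappa\ge ct^{-1-\epsilon},\qquad|\partial_\sigma^j\kappa|\le C_jt^{-1-j},\qquad|\partial_\sigma^jt|\le C_jt^{1-j}.
\]
The normal coordinates $p=\Gamma(\sigma)+\zeta\nu(\sigma)$ are valid on $\{\zeta<cy\}$, and there $t\asymp y$. For large $L$ this set contains the collar $\mathcal U=\{\zeta<2y^{1-3\epsilon}\}$.

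\medskip\noindent\emph{The thickness near the edge.} Put $\tilde f(D)=f(D)(1+D)^{1-\epsilon}$. On $\mathcal U$ define
\[
h_1=a\big(f(\zeta/a)+b\tilde f(\zeta/a)\big),\qquad a=1+\frac1{\log t(\sigma)},\qquad b=t(\sigma)^{-\epsilon}.
\]

\begin{Lem}\label{L:concave}
For large $L$, the Hessian of $h_1$ is negative definite on $\mathcal U\cap\Omega$.
\end{Lem}

\begin{proof}
With $S=D/(1+D)$, we have $f'>0$ and $-Df''/f'=\frac12+\frac32S$. Also $D\tilde f'/\tilde f=\frac12+(\frac12-\epsilon)S$. By the Cauchy--Schwarz inequality,
\[
\frac{D^2\tilde f''}{\tilde f}=\Big(\frac12+\big(\tfrac12-\epsilon\big)S\Big)^2-\Big(\frac12+\big(\tfrac12-\epsilon\big)S^2\Big)\in\Big[-1,-\frac\epsilon2\Big].
\]
Since $f\le\tilde f$, it follows that
\begin{equation}\label{E:h1}
\begin{gathered}
-\zeta\partial_\zeta^2h_1\asymp\partial_\zeta h_1,\qquad\zeta\partial_\zeta h_1\ge bh_1/4,\\
t|\partial_\sigma h_1|+t^2|\partial_\sigma^2h_1|\le Ch_1,\qquad t|\partial_\sigma\partial_\zeta h_1|\le C\partial_\zeta h_1 .
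\end{gathered}
\end{equation}
Let $\xi=\xi_1\Gamma'+\xi_2\nu$. Then $\nabla^2\zeta(\xi,\xi)\le-\kappa\xi_1^2$, $|d\sigma(\xi)|\le2|\xi_1|$ and $|\nabla^2\sigma|\le C/t$. Therefore
\begin{align*}
\frac{\nabla^2h_1(\xi,\xi)}{\partial_\zeta h_1}&\le-\kappa\xi_1^2-\frac c\zeta\xi_2^2+\frac Ct|\xi_1\xi_2|+\frac{C\zeta}{bt^2}|\xi|^2\\
&\le-\kappa\xi_1^2-\frac c{2\zeta}\xi_2^2+\frac{C\zeta}{bt^2}|\xi|^2 .
\end{align*}
On $\mathcal U$ we have $\zeta/(bt^2)\le Ct^{-1-2\epsilon}$, whereas $\kappa$ and $1/\zeta$ are at least $ct^{-1-\epsilon}$. Since $t\ge L$, the right side is negative for $\xi\neq0$ and large $L$.
\end{proof}

\noindent\emph{The thickness away from the edge.} On $\overline\Omega$ put
\[
h_2=L^\epsilon\Big(q^\beta+\frac q{1+q}\Big),\qquad q=\frac{p_2}L-\frac12k\Big(\frac{p_1}L\Big)\in\Big[\frac y{2L},\frac yL\Big].
\]
Since $k''>0$ and $\partial q/\partial p_2\ne0$, the Hessian of $h_2$ is negative definite. Moreover
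\[
h_2\asymp L^\epsilon(y/L)^\beta\le y^{1-9\epsilon}.
\]
On the part of $\mathcal U$ where $\zeta\ge y^{1-3\epsilon}$, we have $h_1\ge cy^{1-5\epsilon}>h_2+1$.

Fix a smooth even convex function $\vartheta$ with $\vartheta(s)=|s|$ for $|s|\ge1$. Define the smoothed minimum
\[
h=\tfrac12\big(h_1+h_2-\vartheta(h_1-h_2)\big)\ \text{ on }\mathcal U,\qquad h=h_2\ \text{ elsewhere}.
\]
It is a concave function of $(h_1,h_2)$ whose partial derivatives are nonnegative and add up to one. So $h$ is smooth in $\Omega$ and has negative definite Hessian. We have $h=h_1$ wherever $h_1\le h_2-1$, and $h\ge h_2-2$ at all other points. The definitions give
\begin{equation}\label{E:h}
c\min\big\{L^\epsilon,\ f(\zeta)+\zeta^{1-\epsilon}y^{-\epsilon}\big\}\le h\le C(1+\zeta).
\end{equation}
By concavity $|\nabla h|\le h/\zeta$. It follows that $|h(p)-h(p')|\le C(1+|p-p'|)$ on $\overline\Omega$.

Near the edge, $M$ is parametrized by an open subset of $X$ through the smooth embedding
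\begin{equation}\label{E:Psi}
\Psi(\sigma,D,z)=\Big(\Gamma(\sigma)+aD\nu(\sigma),\ a\big(1+b(1+D)^{1-\epsilon}\big)z\Big).
\end{equation}
So $M$ is a smooth complete convex hypersurface. Its second fundamental form is definite off the edge because $\nabla^2h<0$. On the edge, the principal curvatures are $\kappa$ and $2/(a(1+b)^2)$. Thus $\Sec>0$.

\begin{Lem}\label{L:vol}
Let $h^*(p,r)=\max\{h(p'):p'\in\overline\Omega,\ |p'-p|\le r\}$. For $x=(p,z)\in M$ and $r\ge1$,
\[
|B_r(x)|\ge cr^2\min\{r,h^*(p,r)\}^{n-2}.
\]
In particular $M$ satisfies \eqref{E:balls} and \eqref{E:diam}, uniformly in $L$. Moreover, $M$ has growth $r^\alpha$.
\end{Lem}

\begin{proof}
Write $z=h(p)e$ with $e\in\Sp^{n-2}$, and let $p^*$ attain $h^*=h^*(p,r)$. A nonnegative concave function is nondecreasing along rays, so $h\ge h^*$ on $p^*+\mathcal K$. Consider the points $(p',h(p')e')$ with
\[
p'\in p^*+\mathcal K,\qquad|p'-p^*|\le r,\qquad d_{\Sp^{n-2}}(e,e')\le\min\{1,r/h^*\}.
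\]
They fill a volume at least $cr^2\min\{r,h^*\}^{n-2}$.

Each of these points is within distance $Cr$ of $x$. To see this, move over $[p,p^*]$ with $e$ fixed, rotate from $e$ to $e'$, and move over $[p^*,p']$. Along each of the two segments $h$ is concave with oscillation at most $Cr$, so its graph has length at most $Cr$. The first claim now follows by doubling. Since $h^*(p,1)\ge c$ by \eqref{E:h}, we obtain \eqref{E:balls}.

For fixed $L$ and $p$, the quantity $h^*(p,r)$ is comparable to $r^\beta$ as $r\to\infty$. This gives a lower bound of order $r^{2+\beta(n-2)}=r^\alpha$ for $|B_r(x)|$. Conversely, $B_r(x)$ lies in the product of a disc of radius $r$ and a ball of radius $h^*(p,r)$. By convexity of $M$, its volume is at most the boundary area of this product, which is $O(r^\alpha)$.
\end{proof}

\begin{Lem}\label{L:local}
Let $\tau=\epsilon/10$, let $x=(p,z)\in M$ and let $y=p_2$. For large $L$ there are $W\in\{X,Z\}$, a number $\lambda\ge1+1/(2\log y)$, and an embedding of $B_{y^{2\tau}}(x)$ into $\lambda W$ under which the two metrics differ by at most $Cy^{-\tau}$ in $C^2$. In particular $M$ has bounded curvature. Moreover $I_M\le I_X$.
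\end{Lem}

\begin{proof}
Suppose first that $\zeta(p)\le y^{\epsilon/2}$, and let $\sigma_0=\sigma(p)$. On the ball, $|\sigma-\sigma_0|$ and $\zeta$ are at most $Cy^{\epsilon/2}$. So $h_1\le C$ there, and \eqref{E:Psi} applies. The functions
\[
\kappa D,\qquad a-a(\sigma_0),\qquad(1+D)\partial_\sigma a,\qquad b(1+D)^{1-\epsilon}
\]
are $O(y^{-\epsilon/2})$, together with their derivatives of any fixed order on $X$. So the same is true of the difference between the pulled back metric and $d\sigma^2+a(\sigma_0)^2g_Y$. We take $W=X$ and $\lambda=a(\sigma_0)$. As $a\to1$ along the edge, $X$ is a smooth pointed limit of $M$, and therefore $I_M\le I_X$.

Suppose now that $\zeta(p)>y^{\epsilon/2}$. On the ball we have $\zeta\ge y^{\epsilon/2}/2$. Since $f'(D)=O(D^{-2})$ and $\tilde f'(D)=O(1)$ for large $D$, the derivatives of $h$ of orders one to three are $O(y^{-\epsilon})$ there. Take $W=Z$ and $\lambda=h(p)$. Either $\lambda\ge h_2-2$ or $\lambda=h_1\ge a-C/\zeta$, so $\lambda\ge1+1/(2\log y)$. The metric $|dp|^2+dh^2+h^2g_{\Sp^{n-2}}$ differs from $|dp|^2+\lambda^2g_{\Sp^{n-2}}$ by $O(y^{2\tau-\epsilon})$ in $C^2$.
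\end{proof}

\subsection{Nonexistence for every volume}

\begin{proof}[Proof of Theorem \ref{T2}]
Only the absence of isoperimetric regions remains to be proved. Suppose that $E\subset M$ is one, of volume $v$. Pick $x=(p,z)\in E$ and put
\[
y=p_2\ge L,\qquad\rho=\rho(v),\qquad\mu=\mu(v),\qquad R=C_2\rho\ge\diam E .
\]
We show that $\Per(E)>I_X(v)$ if $L$ is large, independently of $x$ and $v$. This contradicts $I_M\le I_X$. There are three cases.

\medskip\noindent\emph{Case 1: $\rho\le y^\tau$.} Then $\overline E$ lies in the ball of Lemma \ref{L:local}. Let $g_0$ be the metric of $\lambda W$. We claim that a neighborhood of $\overline E$ has a $(1+C\mu y^{-\tau})$-bilipschitz embedding into $\lambda W$. If $\rho$ is not small, then $\mu\ge c$ and the embedding of the lemma will do.

If $\rho$ is small, use normal coordinates of $g_0$ at $x$, on a ball of fixed radius. There is a polynomial map $Q$ of degree two with $Q(0)=0$, whose coefficients are within $Cy^{-\tau}$ of those of the identity, such that $Q^*g$ and $g_0$ agree to first order at $0$. The tensor
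\[
Q^*g-g_0=Q^*(g-g_0)+(Q^*g_0-g_0)
\]
is $O(y^{-\tau})$ in $C^2$. Hence it is $O(y^{-\tau}\rho^2)$ on the ball of radius $2R$. This proves the claim.

We now use the concavity and monotonicity of $I_{\lambda W}$, the inequality $I_{\lambda Z}\ge I_{\lambda X}$, and \eqref{E:gain}. For large $L$ they give
\[
\Per(E)\ge(1-C\mu y^{-\tau})I_{\lambda X}(v)\ge(1-C\mu y^{-\tau})\Big(1+\frac{c\mu}{\log y}\Big)I_X(v)>I_X(v).
\]

\medskip In the other two cases $\rho>y^\tau\ge L^\tau$. So $v=\rho^2$, and $I_X(v)\le C\rho$ by \eqref{E:upper}.

\medskip\noindent\emph{Case 2: $\rho>y^\tau$ and $h^*(p,R)\ge h_0$}, where the constant $h_0$ is chosen below. Let $A$ be a large constant and put $r=\rho/A$. For $x'=(p',z')\in E$, concavity and $h\ge0$ give $h^*(p',r)\ge\frac r{2R}h^*(p,R)$. By Lemma \ref{L:vol},
\[
|B_r(x')|\ge\frac{cv}{A^2}\min\Big\{\frac{L^\tau}A,\frac{h_0}{2AC_2}\Big\}^{n-2}\ge2v,
\]
provided $h_0$ and $L$ are large in terms of $A$. Lemma \ref{L:CSC} then gives $\Per(E)\ge cA\rho$. We fix $A$ so large that this exceeds $I_X(v)$, and then we fix $h_0$. Both depend only on $n$ and $\alpha$.

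\medskip\noindent\emph{Case 3: $\rho>y^\tau$ and $h^*(p,R)<h_0$.} The point $p+Re_2$ is at distance at least $\zeta(p)+cR$ from $\partial\Omega$. For large $L$, \eqref{E:h} therefore gives $(\zeta(p)+R)^{1-\epsilon}\le C(y+R)^\epsilon$. Hence
\[
\zeta(p)+R\le y^{1/2}.
\]
Also $h=h_1$ on the part of $\overline\Omega$ within distance $R$ of $p$, because $h<h_0<h_2-2$ there.

Let $\sigma_0=\sigma(p)$, $a_0=a(\sigma_0)$, and $Y'=\{(\zeta,z):|z|=h_1(\sigma_0,\zeta)\}$. Near $\overline E$ the metric of $M$ is
\[
(1-\kappa\zeta)^2d\sigma^2+d\zeta^2+(\partial_\zeta h_1\,d\zeta+\partial_\sigma h_1\,d\sigma)^2+h_1^2g_{\Sp^{n-2}} .
\]
By \eqref{E:h1}, the map to $\R\times Y'$ that preserves $\sigma$, $\zeta$ and the direction of $z$ is $(1+Cy^{-1/2})$-bilipschitz there. Let $E'$ be the image of $E$. Write the metric of $Y'$ as $ds^2+w(s)^2g_{\Sp^{n-2}}$. Then $w$ is increasing, $w(s)\ge a_0-C/s$, and $E'\subset\{w\le2h_0\}$. Moreover $\Per(E')\le2I_M(v)\le C\rho$.

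Let $\phi(\sigma,s)\in[0,1]$ be the fraction of the sphere over $(\sigma,s)$ that lies in $E'$, and put $N(s)=w(s)^{n-2}$. We average the horizontal derivatives of $\chi_{E'}$ over the spheres. We also apply the Poincar\'e inequality on each sphere that meets $E'$, whose radius is at most $2h_0$. This gives
\begin{equation}\label{E:avg}
\omega\int N|D\phi|\le\Per(E'),\qquad\omega\int\phi(1-\phi)N\,d\sigma\,ds\le C\Per(E')\le C\rho .
\end{equation}
Put $s_0=\rho^{1/2}$ and $N_0=N(s_0)$, so that $N_0\ge a_0-C\rho^{-1/2}>1$. The part of $E'$ where $s\le s_0$ has volume at most $C\rho^{3/2}$. With \eqref{E:avg} we obtain
\[
\omega\int_{s>s_0}\phi^2N\,d\sigma\,ds\ge|E'|-C\rho^{3/2}.
\]

On $\{s>s_0\}$ introduce the variable $\tilde s=\int_{s_0}^sN/N_0$, and put $\tilde\phi(\sigma,\tilde s)=\phi(\sigma,s)$. We have $d\tilde s/ds\ge1$. So the sharp Sobolev inequality in a half-plane gives
\[
\int_{s>s_0}N|D\phi|\ge N_0\int_{\tilde s>0}|D\tilde\phi|\ge N_0\Big(2\pi\int_{\tilde s>0}\tilde\phi^2\Big)^{1/2}=\Big(2\pi N_0\int_{s>s_0}\phi^2N\Big)^{1/2}.
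\]
Thus $\Per(E')^2\ge2\pi\omega N_0(|E'|-C\rho^{3/2})$. Returning to $E$ and using $\rho>y^\tau$, we find
\[
\Per(E)^2\ge2\pi\omega v\Big(1+\frac1{2\log y}-Cy^{-\tau/2}\Big).
\]
By \eqref{E:upper}, $I_X(v)^2\le2\pi\omega v(1+Cy^{-\tau/2})$. So again $\Per(E)>I_X(v)$ for large $L$, and the proof is complete.
\end{proof}

Corollary \ref{C2} follows from Corollary \ref{C1} if $\alpha<2$, from Theorem \ref{T2} if $2\le\alpha<n$, and from \cite{ABFP} if $\alpha=n$.

\begin{Rem}
For sectional curvature, Corollary \ref{C1} and Theorem \ref{T2} place the threshold exactly at quadratic growth. For Ricci curvature, Theorems \ref{T1} and \ref{T2} determine it up to a logarithmic factor. The logarithm enters only in \eqref{E:log}, where it counts the dyadic scales between $1$ and $R$. We do not know whether it can be removed.
\end{Rem}

\begin{thebibliography}{ABFP22}
\addcontentsline{toc}{section}{References}
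\bibitem[ABFP22]{ABFP} G. Antonelli, E. Bru\`e, M. Fogagnolo, and M. Pozzetta. On the existence of isoperimetric regions in manifolds with nonnegative Ricci curvature and Euclidean volume growth. \emph{Calc. Var. Partial Differential Equations}, 61, 2022.
\bibitem[AG24]{AG} G. Antonelli and F. Glaudo. Nonexistence of isoperimetric sets in spaces of positive curvature. \emph{J. Reine Angew. Math.}, 2024.
\bibitem[AP25]{AP} G. Antonelli and M. Pozzetta. Isoperimetric problem and structure at infinity on Alexandrov spaces with nonnegative curvature. \emph{J. Funct. Anal.}, 2025.
\bibitem[APPS25]{APPS} G. Antonelli, E. Pasqualetto, M. Pozzetta, and D. Semola. Sharp isoperimetric comparison on non-collapsed spaces with lower Ricci bounds. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 58, 2025.
\bibitem[Bre91]{Bre} Y. Brenier. Polar factorization and monotone rearrangement of vector-valued functions. \emph{Comm. Pure Appl. Math.}, 44:375--417, 1991.
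\bibitem[Bus82]{Bus} P. Buser. A note on the isoperimetric constant. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 15:213--230, 1982.
\bibitem[CC96]{CC} J. Cheeger and T. H. Colding. Lower bounds on Ricci curvature and the almost rigidity of warped products. \emph{Ann. of Math.}, 144:189--237, 1996.
\bibitem[CSC93]{CSC} T. Coulhon and L. Saloff-Coste. Isop\'erim\'etrie pour les groupes et les vari\'et\'es. \emph{Rev. Mat. Iberoamericana}, 9:293--314, 1993.
\bibitem[McC97]{McC} R. J. McCann. A convexity principle for interacting gases. \emph{Adv. Math.}, 128:153--179, 1997.
\bibitem[MFN15]{MFN} A. Mu\~noz Flores and S. Nardulli. The isoperimetric problem of a complete Riemannian manifold with a finite number of $C^0$-asymptotically Schwarzschild ends. arXiv:1503.02361, 2015.
\bibitem[MN16]{MN} A. Mondino and S. Nardulli. Existence of isoperimetric regions in non-compact Riemannian manifolds under Ricci or scalar curvature conditions. \emph{Comm. Anal. Geom.}, 24:115--138, 2016.
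\bibitem[Nar14]{Nar} S. Nardulli. Generalized existence of isoperimetric regions in non-compact Riemannian manifolds and applications to the isoperimetric profile. \emph{Asian J. Math.}, 18:1--28, 2014.
\bibitem[Rit01]{Rit01} M. Ritor\'e. The isoperimetric problem in complete surfaces of nonnegative curvature. \emph{J. Geom. Anal.}, 11:509--517, 2001.
\bibitem[Rit23]{RitBook} M. Ritor\'e. \emph{Isoperimetric Inequalities in Riemannian Manifolds}. Progress in Mathematics 348, Birkh\"auser, 2023.
\bibitem[RR04]{RR} M. Ritor\'e and C. Rosales. Existence and characterization of regions minimizing perimeter under a volume constraint inside Euclidean cones. \emph{Trans. Amer. Math. Soc.}, 356:4601--4622, 2004.
\bibitem[Ser18]{Serre} D. Serre. Divergence-free positive symmetric tensors and fluid dynamics. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 35:1209--1234, 2018.
\bibitem[Sor00]{Sor} C. Sormani. The almost rigidity of manifolds with lower bounds on Ricci curvature and minimal volume growth. \emph{Comm. Anal. Geom.}, 8:159--212, 2000.
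\bibitem[Zhu25]{Zhu} X. Zhu. On the geometry at infinity of manifolds with linear volume growth and nonnegative Ricci curvature. \emph{Trans. Amer. Math. Soc.}, 378, 2025.
\end{thebibliography}
\end{document}
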